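# A necessary and sufficient condition for a stochastic line integral to have a density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ solve a hypoelliptic equation driven by fractional Brownian motion with Hurst parameter $H>1/4$. Geng and Wang gave a sufficient condition for a line integral $\int\phi(dX)$ to have a conditional density. For every smooth one-form $\phi$, we determine the event on which the Malliavin derivative of this integral vanishes. Under a mild boundary hypothesis we obtain the Lebesgue decomposition of its law and a geometric necessary and sufficient condition for a density. Counterexamples show that the hypothesis cannot be dropped. We also remove the assumption of disjoint supports for iterated integrals. As a consequence, the signature almost surely determines the parametrised path $X$, for Hörmander systems of any step in dimension at least two.

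## 1. Introduction

### 1.1 Setting and known results

Let $B$ be a $d$-dimensional fractional Brownian motion with $H\in(1/4,1)$, and let $V_1,\dots,V_d$ be $C_b^\infty$ vector fields on $\mathbb R^n$. For words $I$ in the letters $1,\dots,d$, define $V_{\alpha I}=[V_\alpha,V_I]$. We assume Hörmander's condition: the vectors $V_I(x)$ span $\mathbb R^n$ at every $x$. Let $X$ solve the rough differential equation
$$dX_t=V_\alpha(X_t)\,dB^\alpha_t,\qquad X_0=x_0,\qquad 0\le t\le T,$$
with summation over $\alpha$. For a smooth one-form $\phi$, put
$$F=\int_0^T\phi(dX_t).$$

To my knowledge, the best previous results are those of Geng and Wang [GW], cited here in the arXiv numbering.

1. **Single integrals** (Theorem 3.9). Suppose $\phi$ has derivatives of polynomial growth, and an explicit curvature of $\phi$ is nonzero almost everywhere on $\operatorname{supp}\phi$. Then $F$ has a density conditionally on $X$ visiting the interior of $\operatorname{supp}\phi$.
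2. **Iterated integrals** (Theorem 3.17). The analogous statement holds for iterated integrals of such forms with pairwise disjoint supports.
3. **Signatures** (Theorem 4.3). The signature almost surely determines $X$ up to reparametrisation in the elliptic case, and in the step-two case with $n=3$, $d=2$. Their Remark 4.4 conjectures this for every step.

Earlier almost sure signature theorems cover Brownian motion [LQ], hypoelliptic diffusions under a transversality assumption [GQ], and Gaussian processes [BG]. Deterministic uniqueness holds up to tree-like equivalence [BGLY].

### 1.2 New results

A random variable $G$ is *absolutely continuous (a.c.) on an event* $E$ if $\mathbb P(E,\,G\in N)=0$ for every Lebesgue-null Borel set $N$. It is *singular on* $E$ if, for some such $N$, we have $G\in N$ a.s. on $E$. A smooth function or form is *flat* at a point if it vanishes there with all its derivatives. We write $C^*$ for the set of Lebesgue density points of a set $C$.

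Define
$$a_\alpha=\phi(V_\alpha),\qquad a_{\alpha I}=V_\alpha a_I-V_Ia_\alpha .$$
The pair $(X_t,\int_0^t\phi(dX))$ solves the equation on $\mathbb R^{n+1}$ with fields $\hat V_\alpha=V_\alpha+a_\alpha\partial_z$, whose brackets are $\hat V_I=V_I+a_I\partial_z$. Each $a_I$ is a linear differential expression of order less than $|I|$ in $a_1,\dots,a_d$. If $\phi=df$, then $a_I=V_If$. Set
$$K=\{x:\text{ some covector }\theta_x\text{ satisfies }\theta_x(V_I(x))=a_I(x)\text{ for all }I\},$$
$$Z=\{a_1=\dots=a_d=0\},\qquad O=\mathbb R^n\setminus K,\qquad S=\mathbb R^n\setminus Z.$$
The covector $\theta_x$ is unique. The set $O=O(\phi)$ is open, because it is the set where the $\hat V_I$ span $\mathbb R^{n+1}$. When $V_\alpha=\partial_\alpha$, the set $K$ is where $d\phi$ is flat, and $Z$ is the zero set of $\phi$.

Call a point *tame* if it has an open neighbourhood $\Gamma$ and a function $f\in C^\infty(\Gamma)$ such that $V_\alpha f=a_\alpha$ a.e. on $K\cap\Gamma$ for all $\alpha$. Every point outside $\partial O$ is tame (Lemma 10).

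**Theorem 1 (Lebesgue decomposition).** *Let $\phi$ be any smooth one-form, and let*
$$\mathcal E=\{X[0,T]\subset K,\ X_T\in Z\}.$$

*(a) The event that the Malliavin derivative $DF$ vanishes equals $\mathcal E$ almost surely, and $F$ is a.c. on $\mathcal E^c$.*

*(b) If $x_0$ and all points of $K^*$ are tame, then $F$ is singular on $\mathcal E$. In that case $F$ is a.c. on an event $E$ if and only if $\mathbb P(E\cap\mathcal E)=0$.*

The hypothesis of (b) holds in each of these cases:

- $K\setminus Z$ is null (take $f=0$). This includes the setting of [GW, Theorem 3.9].
- $x_0\notin\partial O$ and $\partial O\cap K^*=\emptyset$.
- The fields and $\phi$ are real-analytic, so that $K$ is null or all of $\mathbb R^n$.

**Theorem 2 (geometric criterion).** *Let $x_0\notin\partial O$. Let $U$ be the connected component of $\operatorname{int}K$ containing $x_0$, with $U=\emptyset$ if $x_0\in O$. Assume $\partial U\cap K^*=\emptyset$. Then, for every nonempty open set $Q$, the law of $F$ conditioned on $X$ visiting $Q$ has a density if and only if*
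$$U\cap Q=\emptyset\qquad\text{or}\qquad U\cap Z\text{ is Lebesgue-null}.\tag{1}$$
*The necessity of (1) holds without the assumption on $\partial U$.*

The assumption on $\partial U$ holds, for example, when $O$ satisfies an interior cone condition. The choice $Q=\operatorname{int}\operatorname{supp}\phi$ is the question posed in [GW], and $Q=\mathbb R^n$ gives the unconditional law. Condition (1) does not involve $H$ or $T$.

Now take smooth one-forms $\phi_1,\dots,\phi_m$, with associated sets $O_k,S_k,Z_k$, and put
$$F_m=\int_{0<t_1<\dots<t_m<T}\phi_1(dX_{t_1})\cdots\phi_m(dX_{t_m}).$$
We say that $X$ *visits $Q_1,\dots,Q_m$ in order* if $X_{t_k}\in Q_k$ for some $t_1<\dots<t_m$.

**Theorem 3 (arbitrary supports).**

*(a) For each $0\le j\le m$, $F_m$ is a.c. on the event that $X$ visits $O_1,\dots,O_j$ in order and $X_T\in S_k$ for all $k>j$.*

*(b) Let $E$ be the event that $X$ visits $S_1,\dots,S_m$ in order. Then $F_m=0$ a.s. on $E^c$.*

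*(c) If every $S_k\setminus O_k$ is null, then the law of $F_m$ is $\mathbb P(E^c)\delta_0$ plus an absolutely continuous measure.*

The *signature* of $X$ is the family of all $F_m$ with $\phi_k\in\{dx^1,\dots,dx^n\}$. The next theorem proves the conjecture of [GW] and also recovers the parametrisation.

**Theorem 4 (signature uniqueness).** *Let $n\ge2$. There is a set of probability one on which any two solution paths with the same signature over $[0,T]$ agree at every time.*

Finally, these results are sharp in three senses.

**Theorem 5 (sharpness).**

*(a) Suppose $S\ne\emptyset$, $S\setminus O$ is null and $x_0\notin\overline S$. Then the density of $F$, conditioned on $X$ visiting $S$, lies in no $L^p$ with $p>1$.*

*In (b) and (c), let $X=B$ be planar fractional Brownian motion started at $0$.*

*(b) There is a smooth $\phi$, with $0\notin\partial O$ and $U\cap Z$ null, such that $F$ has a density for every $H<1/2$ but has an atom for $H=1/2$.*

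*(c) For every $H>1/2$ there is a smooth $\phi$ such that $F$ has a density although $\mathbb P(DF=0)>0$.*

By (a), the conclusion cannot be strengthened to a bounded or smooth density. By (b), no criterion independent of $H$ can cover all smooth forms, and the boundary assumption in Theorem 2 cannot be dropped. By (c), tameness cannot be dropped from Theorem 1(b).

### 1.3 Comparison with [GW], and sources of ideas

Let $(V_L)_{L\in\mathcal I}$ be a local frame of brackets, and let $\Theta$ be the one-form with $\Theta(V_L)=a_L$ for $L\in\mathcal I$. In the notation of [GW], induction gives $a_I=\phi(V_I)+\psi_I$, so $\Theta=\phi-\Xi$. By Cartan's formula, their curvature satisfies
$$\big(i(V_\alpha)d\phi-\mathcal L_{V_\alpha}\Xi\big)(V_L)=a_{\alpha L}-\Theta(V_{\alpha L}).$$
The right side vanishes on $K$. Their hypothesis therefore implies that $\operatorname{supp}\phi\setminus O$ is null. Since $X_t$ has a density at every positive rational time, Theorems 1(a) and 3(a) contain their Theorems 3.9 and 3.17.

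For an example outside their scope, let $X=B$ be planar and $\phi=\chi(|x|)\,df$, where $\chi=1$ on $[0,1]$, $\chi'<0$ on $(1,2)$, and $\chi=0$ on $[2,\infty)$. Their condition fails, since $d\phi=0$ on the unit disc. Theorem 2 gives a density when $f=x^1$. It excludes a density whenever $f$ is constant on a nonempty open subset of that disc.

Several tools below come from earlier work. The lift to $\mathbb R^{n+1}$ appears in [LQ, GQ], and its geometry is that of horizontal holonomy [CGJK]. Lemma 6 is the stratification method of [DLS]. Lemma 7 is the true roughness argument of [HP, FS], which [GW] use to obtain, in essence, one inclusion in Theorem 1(a). Lemma 12 uses the submersion idea of [BL]. The main new steps are Lemma 8, the Sard argument in Lemma 11, the insertion argument in Section 5, and the counterexamples.

## 2. Preliminaries

Fix $\gamma$ with $\max(1/4,H/2)<\gamma<\min(H,1/2)$. Let $\Omega$ be the space of geometric $\gamma$-Hölder rough paths, and let $\mathbb P$ be the law of the canonical lift of $B$. Write $y_{s,t}=y_t-y_s$ for increments. Let $\mathcal H_0$ be the space of paths $h$ with $h_0=0$ and $\dot h\in C_c^\infty((0,T);\mathbb R^d)$. It lies in the Cameron–Martin space.

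We use the following standard facts; see [FV, Chapters 9–11 and 15] and [CF].

**(R1)** Translation $\omega\mapsto\omega+h$ is an action of $\mathcal H_0$ on $\Omega$. It is jointly continuous when $h$ ranges over a finite-dimensional subspace. The Cameron–Martin formula holds for it, so it preserves $\mathbb P$-null sets. The lifts of $\mathcal H_0$ are dense in $\Omega$, and $\mathbb P$ has full support.

**(R2)** Let $dY=W_\alpha(Y)\,dB^\alpha$ be a non-exploding equation with smooth fields and Jacobian $J_t$. Then $(Y,J)$ depends continuously on $\omega$, and on the fields in the $C^\infty_{\rm loc}$ topology. The variable $Y_t$ is smooth along finite-dimensional subspaces of $\mathcal H_0$, with
$$D_hY_t=\int_0^tJ_tJ_r^{-1}W_\alpha(Y_r)\,dh_r^\alpha.\tag{2}$$
The chain rule holds. In particular,
$$d\big(J_t^{-1}W_I(Y_t)\big)=J_t^{-1}W_{\alpha I}(Y_t)\,dB_t^\alpha.\tag{3}$$
An identity $dy=y'_\alpha\,dB^\alpha$ of this kind implies $y_{s,t}=y'_\alpha(s)B^\alpha_{s,t}+O(|t-s|^{2\gamma})$, uniformly in $s,t$.

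**(R3)** Solutions are characterised by their Euler expansions, which involve only the values and derivatives of the fields along the path. Hence, if $\widetilde W_\alpha-W_\alpha$ is flat at each point of $Y[s,t]$, then $Y$ also solves the equation with fields $\widetilde W_\alpha$ on $[s,t]$.

All our systems consist of $X$ and further components solving affine equations with coefficients depending on $X$, so none explodes.

For each interval in $(0,T)$ with rational endpoints, fix a nonzero smooth function $\beta\ge0$ supported in it. Let $\mathcal H_c\subset\mathcal H_0$ be the countable set of paths with $\dot h=\beta e_\alpha$. The kernel in (2) is continuous, so $DF=0$ if and only if $D_hF=0$ for all $h\in\mathcal H_c$.

Given $\mathbf h=(h_1,\dots,h_k)\in\mathcal H_0^k$ and a Borel set $E\subset\Omega$, define the slice
$$E_\omega=\{u\in\mathbb R^k:\omega+u\cdot\mathbf h\in E\}.$$

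**Lemma 6.** *(i) $\mathbb P(E)=0$ if and only if $E_\omega$ is null for almost every $\omega$.*

*(ii) Let $G:\Omega\to\mathbb R^k$ be Borel, and suppose each map $u\mapsto G(\omega+u\cdot\mathbf h)$ is $C^1$. Then $G$ is a.c. on the event that $D_{h_1}G,\dots,D_{h_k}G$ are linearly independent.*

*Proof.* Fubini gives $\mathbb E|E_\omega|=\int\mathbb P(\omega+u\cdot\mathbf h\in E)\,du$, so (i) follows from (R1). By the inverse function theorem, the regular points that a $C^1$ map of $\mathbb R^k$ sends into a given null set form a null set. Thus (ii) follows from (i). ∎

**Lemma 7.** *Almost surely, the following holds for every system in (R2), all $0\le s<t\le T$ and every covector $\lambda$. If $\lambda D_hY_t=0$ for all $h\in\mathcal H_c$ with $\dot h$ supported in $(s,t)$, then*
$$\lambda J_tJ_r^{-1}W_I(Y_r)=0\qquad\text{for all words }I\text{ and all }r\in[s,t].$$

*Proof.* Fix $r\in(0,T)$. The $d\times d$ matrix with columns $B_{r,r+j\varepsilon}$, $1\le j\le d$, has the law of $\varepsilon^H$ times a fixed, almost surely invertible Gaussian matrix. Since $2\gamma>H$, its least singular value divided by $\varepsilon^{2\gamma}$ tends to infinity in probability, hence a.s. along a subsequence. So, almost surely, for every rational $r\in(0,T)$ and every $v\in\mathbb R^d$,
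$$v\cdot B_{r,r+\varepsilon}=O(\varepsilon^{2\gamma})\quad\Longrightarrow\quad v=0.\tag{4}$$

For $|I|=1$ the lemma follows from (2). If it holds for $I$, then (3) and (4) give it for every $\alpha I$ at rational $r\in(s,t)$, and hence on $[s,t]$ by continuity. ∎

Taking $Y=X$ and $r=t$, we find that almost surely
$$\{D_hX_t:h\in\mathcal H_c\}\text{ spans }\mathbb R^n\text{ for every }t\in(0,T].\tag{5}$$
In particular, each $X_t$ with $t>0$ has a density, as is known from [CF].

The first part of the next lemma holds at all times simultaneously. This is what controls paths that touch $\partial O$ without entering $O$.

**Lemma 8.** *Let $C\subset\mathbb R^n$ be closed.*

*(i) Fix $0\le s\le t\le T$. Almost surely on $\{X[s,t]\subset C\}$, we have $X_r\in C^*$ for every $r\in[s,t]$ with $r>0$.*

*(ii) A smooth function that vanishes a.e. on $C$ near a point $x\in C^*$ is flat at $x$.*

*Proof.* (i) Let $E=\{X[s,t]\subset C\}$ and fix $\mathbf h\in\mathcal H_c^n$. Let $E'$ be the Borel set of $\omega\in E$ for which $0$ is not a density point of $E_\omega$. Its slices are $E_\omega\setminus(E_\omega)^*$, which are null by Lebesgue's density theorem. Hence $\mathbb P(E')=0$.

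Discard these countably many null sets, and the set where (5) fails. Take a remaining $\omega\in E$ and any $r\in[s,t]$ with $r>0$. By (5), for some $\mathbf h\in\mathcal H_c^n$ the map $u\mapsto X_r(\omega+u\cdot\mathbf h)$ is a local diffeomorphism at $0$. It maps $E_\omega$ into $C$. Local diffeomorphisms preserve density points, so $X_r(\omega)\in C^*$.

(ii) Otherwise, the first nonzero Taylor term shows that the function has no zero in some truncated open cone with vertex $x$. This contradicts $x\in C^*$. ∎

## 3. Proof of Theorem 1

We begin with a statement on joint laws, which is also needed in Section 7.

**Proposition 9.** *For smooth one-forms $\psi_1,\dots,\psi_N$, the vector*
$$\Big(X_T,\int_0^T\psi_1(dX),\dots,\int_0^T\psi_N(dX)\Big)$$
*is a.c. on the event that $X$ visits $O(\sum_i\lambda_i\psi_i)$ for every $\lambda\in\mathbb R^N\setminus\{0\}$.*

*Proof.* Let $Y$ be the lifted process in $\mathbb R^{n+N}$. Suppose that a covector $(\mu,\lambda)$ annihilates $D_hY_T$ for all $h\in\mathcal H_c$. The lifted fields do not depend on the last $N$ coordinates, so $(\mu,\lambda)J_TJ_t^{-1}$ has the form $(-\eta_t,\lambda)$, with $\eta_T=-\mu$. Lemma 7 gives
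$$\eta_t(V_I(X_t))=a_I(X_t)\qquad\text{for all }I,t,\tag{6}$$
where the $a_I$ are those of $\sum_i\lambda_i\psi_i$. Thus $X$ avoids $O(\sum_i\lambda_i\psi_i)$. On the stated event this forces $\lambda=0$, and then (6) forces $\mu=0$. Apply Lemma 6(ii) to the countably many tuples from $\mathcal H_c$. ∎

**Proof of Theorem 1(a).** If $DF=0$, then (6) holds for $\phi$ with $\eta_T=0$. Hence $X[0,T]\subset K$ and $X_T\in Z$. So $DF\ne0$ a.s. on $\mathcal E^c$, and $F$ is a.c. there by Lemma 6.

Conversely, Lemma 8(i) shows that a.s. on $\mathcal E$ we have $X(0,T]\subset K^*$ and $X_T\in Z^*$. By Lemma 8(ii), each $a_\alpha$ is then flat at $X_T$. Consequently, a.s. on $\mathcal E$,
$$X(0,T]\subset K^*,\qquad a_I(X_T)=0\text{ for all }I,\qquad\theta_{X_T}=0.\tag{7}$$

Fix such a path, let $Y$ be its lift to $\mathbb R^{n+1}$, and put
$$q_I(t)=dz\big(J_TJ_t^{-1}\hat V_I(Y_t)\big).$$
Then $q_I(T)=a_I(X_T)=0$. Divide $[0,T]$ into finitely many intervals, on each of which $X$ stays in an open set carrying a frame $(V_L)_{L\in\mathcal I}$. On that set write
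$$\hat V_I=\sum_{L\in\mathcal I}c_I^L\,\hat V_L+R_I\,\partial_z$$
with smooth coefficients depending only on $x$. Applying $dz-\theta_x$ shows that $R_I=0$ on $K$. By (7) and Lemma 8(ii), $R_I$ is flat along the path; at time $0$ this follows by continuity. By (3), for $L\in\mathcal I$,
$$dq_L=\Big(\sum_{L'\in\mathcal I}c_{\alpha L}^{L'}(X)\,q_{L'}+R_{\alpha L}(X)\Big)dB^\alpha .$$

By (R3) we may drop the terms $R_{\alpha L}$. The remaining equation is linear and homogeneous. So if the $q_L$ vanish at the right endpoint of the interval, they vanish throughout it, and then so does every $q_I$. Working backwards from $T$ gives $q_\alpha\equiv0$ on $[0,T]$. By (2), $DF=0$. ∎

**Lemma 10.** *Every point outside $\partial O$ is tame.*

*Proof.* For points of $O$, take $\Gamma=O$. On $\operatorname{int}K$, local frames show that $\theta$ is a smooth one-form. By the Jacobi identity, $[\hat V_I,\hat V_L]$ is a linear combination of the fields $\hat V_{I'}$, so $dz-\theta$ annihilates it. This says
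$$V_Ia_L-V_La_I-\theta([V_I,V_L])=0,$$
that is, $d\theta(V_I,V_L)=0$. Hence $\theta$ is closed. Locally $\theta=df$, and then $V_\alpha f=a_\alpha$. ∎

**Lemma 11.** *$F$ is singular on the event $\mathcal E\cap\{\text{all points of }X[0,T]\text{ are tame}\}$.*

*Proof.* Cover the tame points by countably many open sets $\Gamma_i$, with functions $f_i$ as in the definition. By Lemma 8(ii), $a_\alpha-V_\alpha f_i$ is flat on $K^*\cap\Gamma_i$. Therefore $a_I=V_If_i$ there for every $I$, which means
$$df_i=\theta\quad\text{on }K^*\cap\Gamma_i.\tag{8}$$

For each finite sequence $(i_1,\dots,i_k)$, define the smooth function
$$\Psi(x_1,\dots,x_k)=\sum_{j=1}^k\big(f_{i_j}(x_j)-f_{i_j}(x_{j-1})\big)$$
on the open set where all terms are defined. Here $x_0$ is the fixed starting point. By Sard's theorem, the critical values of these countably many functions form a null set $N$.

Take a path in the stated event that satisfies (7). Choose $0=t_0<\dots<t_k=T$ and indices with $X[t_{j-1},t_j]\subset\Gamma_{i_j}$. On this interval $a_\alpha-V_\alpha f_{i_j}$ is flat along the path. By (R3) and the chain rule,
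$$F=\Psi(X_{t_1},\dots,X_{t_k}).$$
For $j<k$, the differential of $\Psi$ in $x_j$ at this point is $(df_{i_j}-df_{i_{j+1}})(X_{t_j})$, which vanishes by (8). The differential in $x_k$ is $\theta_{X_T}=0$. So $F$ is a critical value of $\Psi$, and $F\in N$. ∎

Theorem 1(b) follows from Lemma 11 and (7). ∎

## 4. Proof of Theorem 2

**Lemma 12.** *Let $U$ be any connected open set containing $x_0$. Let $Q\subset U$ be nonempty and open, and let $C\subset U$ be a Borel set of positive measure. Then the event*
$$E=\{X[0,T]\subset U,\ X\text{ visits }Q,\ X_T\in C\}$$
*has positive probability.*

*Proof.* Choose $y\in C\cap C^*$. By (2) and (5), there are $\omega$ and $t>0$ such that $X[0,t]\subset U$ and the vectors $J_r^{-1}V_\alpha(X_r)$, $r\le t$, span $\mathbb R^n$. Both conditions are open in $\omega$, so they hold for a smooth driver.

Stop this driver at time $t$. By the Chow–Rashevskii theorem, any two points of $U$ are joined inside $U$ by a concatenation of integral curves of the fields $\pm V_\alpha$. Use this to continue the trajectory through $Q$ to $y$. After a time change we obtain a driver $k\in\mathcal H_0$. The spanning property survives both operations.

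Hence there are $\mathbf h\in\mathcal H_0^n$ and a closed ball $\mathbb B$ about $0$ on which $u\mapsto X_T(k+u\cdot\mathbf h)$ is a diffeomorphism onto a neighbourhood of $y$. Shrink $\mathbb B$ so that all the corresponding trajectories stay in $U$ and visit $Q$.

By continuity and compactness, the trajectories driven by $\omega+u\cdot\mathbf h$, $u\in\mathbb B$, also stay in $U$ and visit $Q$, for all $\omega$ in a neighbourhood $\mathcal N$ of $k$. After shrinking $\mathcal N$, stability of the Brouwer degree shows that their endpoints cover a fixed ball about $y$. This ball meets $C$ in positive measure, and $C^1$ maps send null sets to null sets. Thus $|E_\omega|>0$ for all $\omega\in\mathcal N$. Since $\mathbb P(\mathcal N)>0$, Lemma 6(i) gives $\mathbb P(E)>0$. ∎

Applied with $U=\mathbb R^n$, the lemma shows that the conditioning event in Theorem 2 has positive probability.

*Necessity.* If (1) fails, then by Lemma 12 the path stays in $U$, visits $Q$ and ends in $Z$ with positive probability. By Lemmas 10 and 11, $F$ is singular on this event. So the conditional law has no density.

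*Sufficiency.* If $x_0\in O$, then $\mathcal E$ is empty. Otherwise $x_0\in U$. By (7) and the assumption $\partial U\cap K^*=\emptyset$, almost every path in $\mathcal E$ avoids $\partial U$. It therefore stays in $U$ and ends in $U\cap Z$. Since $X_T$ has a density, (1) gives $\mathbb P(\mathcal E,\ X\text{ visits }Q)=0$. Apply Theorem 1(a). ∎

## 5. Proof of Theorem 3

Index matrices by $0,\dots,m$, and write $a_I^k$ for the functions $a_I$ of $\phi_k$. Let $A_\alpha(x)$ have entries $a^k_\alpha(x)$ in positions $(k-1,k)$ and zeros elsewhere. Solve
$$dg_t=g_tA_\alpha(X_t)\,dB_t^\alpha,\qquad g_0=\mathrm{Id},$$
and in this section put $g_{s,t}=g_s^{-1}g_t$. These matrices are upper triangular with unit diagonal, and $F_m=e_0^\top g_Te_m$.

The process $Y=(X,g)$ has fields $W_\alpha=(V_\alpha,gA_\alpha)$. Their brackets are $W_I=(V_I,gA_I)$, where
$$A_{\alpha I}=V_\alpha A_I-V_IA_\alpha+A_\alpha A_I-A_IA_\alpha .$$
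A product of two strictly upper triangular matrices has zero first superdiagonal. So $A_I$ is strictly upper triangular, with $(A_I)_{k-1,k}=a_I^k$.

For $x\in O_k$ there are finitely many numbers $c_I$ with
$$\sum_I c_IV_I(x)=0,\qquad\sum_I c_Ia^k_I(x)=1.$$
Using a countable cover by local frames, choose them as Borel functions of $x$. Put $C_k(x)=\sum_I c_IA_I(x)$ on $O_k$, and $C_k=0$ elsewhere.

**Claim.** *Fix $s<t<T$. Let $v$ be a Borel random row vector that is unchanged by every translation $h$ with $\dot h$ supported in $(s,T)$. Then $G=vg_{s,T}e_m$ is a.c. on the event*
$$\{v\,g_{s,t}\,C_k(X_t)\,g_{t,T}\,e_m\ne0\}.$$

Along such translations, $G$ is a fixed linear function of $g_T$, namely $g\mapsto vg_s^{-1}ge_m$. Call this covector $\lambda$. Suppose $D_hG=0$ for all such $h\in\mathcal H_c$. By Lemma 7, $\lambda J_TJ_t^{-1}$ annihilates every $W_I(Y_t)$. It therefore annihilates their combination $(0,g_tC_k(X_t))$.

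The flow from time $t$ to time $T$ acts on the matrix component by right multiplication by $g_{t,T}$. So $J_TJ_t^{-1}(0,M)=(0,Mg_{t,T})$, and we obtain $vg_{s,t}C_k(X_t)g_{t,T}e_m=0$. Lemma 6(ii) now proves the claim.

**(a)** First let $j=m$. Fix rational times $0=t_0<t_1<\dots<t_m<T$, and define
$$v_0=e_0^\top,\qquad v_k=v_{k-1}\,g_{t_{k-1},t_k}\,C_k(X_{t_k}),\qquad G_k=v_k\,g_{t_k,T}\,e_m .$$
Then $G_0=F_m$. By the claim, $G_{k-1}$ is a.c. on $\{G_k\ne0\}$, and in particular it is a.s. nonzero there.

The product defining $G_m$ contains $m$ strictly upper triangular factors, and its other factors are upper triangular with unit diagonal. To pass from index $0$ to index $m$, each strictly triangular factor must raise the index by exactly one. Hence
$$G_m=\prod_{k=1}^m C_k(X_{t_k})_{k-1,k}=1\qquad\text{on }\{X_{t_k}\in O_k\text{ for all }k\}.$$
By downward induction, $F_m$ is a.c. on this event. The $O_k$ are open, so the union over rational times proves the case $j=m$.

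For fixed $j$ and $m>j$, use induction on $m$, with $F_0=1$. On the event in question, $F_{m-1}\ne0$ almost surely. By (2), the continuous kernel of $D_hF_m$ equals $F_{m-1}a^m_\alpha(X_T)$ at time $T$. This is nonzero for some $\alpha$, so Lemma 6(ii) applies.

**(b)** Put $\tau_0=0$ and $\tau_k=\inf\{t>\tau_{k-1}:X_t\in S_k\}\wedge T$. If $\tau_m<T$, choosing visiting times backwards from $k=m$ shows that $E$ occurs. So $\tau_m=T$ on $E^c$.

On $(\tau_{k-1},\tau_k)$ the path lies in $Z_k$. Apply Lemma 8 to all rational subintervals. Almost surely, if $\tau_{k-1}<\tau_k$, each $a_\alpha^k$ is flat along $X[\tau_{k-1},\tau_k]$. By (R3), we may replace $\phi_k$ by $0$ on this interval. Thus $g_{\tau_{k-1},\tau_k}$ is block diagonal, with blocks $\{0,\dots,k-1\}$ and $\{k,\dots,m\}$. By induction, $e_0^\top g_{\tau_k}$ is supported on indices less than $k$, for $k\ge1$. Taking $k=m$ gives $F_m=0$ on $E^c$.

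**(c)** Since $X_t$ has a density at positive rational times, almost every path in $E$ visits $O_1,\dots,O_m$ in order. Combine (a) and (b). ∎

## 6. Proof of Theorem 4

Following Le Jan and Qian [LQ], we detect visits to open sets by iterated integrals. We first need suitable forms in every step.

**Lemma 13.** *Let $n\ge2$ and let $Q$ be open. There is a smooth one-form $\psi_Q$, flat outside $Q$, such that $Q\setminus O(\psi_Q)$ is null.*

*Proof.* Let $C$ be the closed set where $V_1,\dots,V_d$ span at most a line. We first show that $C$ is null. Suppose $x\in C^*$. Some field, say $V_1$, is nonzero at $x$, and we choose coordinates with $V_1=\partial_1$. The components $V_\alpha^j$ with $j\ge2$ vanish on $C$ near $x$, so they are flat at $x$. The same then holds for all brackets, contradicting Hörmander's condition. Hence $C^*=\emptyset$ and $C$ is null.

Now let $x\in Q\setminus C$. After relabelling, choose coordinates $y$ centred at $x$ with $V_1=\partial_1$ and $(V_2y^2)(x)\ne0$. Choose $r$ so that the brackets of length at most $r$ span at $x$. Let $\psi$ be compactly supported in $Q$ and equal to $(y^1)^r\,dy^2$ near $x$.

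For this form, $a_I(x)=0$ whenever $|I|\le r$. So $\theta_x$, if it existed, would be zero. But $a_1=0$ near $x$, so the word $I=1\cdots12$ with $r$ ones gives
$$a_I(x)=\partial_1^ra_2(x)=r!\,(V_2y^2)(x)\ne0.$$
Hence $x\in O(\psi)$.

Choose countably many such forms $\psi_j$ whose sets $O(\psi_j)$ cover $Q\setminus C$. Choose $\varepsilon_j>0$ with $\varepsilon_j\|\psi_j\|_{C^j}\le2^{-j}$. Put $\psi_Q=\sum_j\varepsilon_j\xi_j\psi_j$, where the $\xi_j$ are independent and uniform on $[0,1]$.

For fixed $x\in Q\setminus C$, the forms $\psi$ with $x\notin O(\psi)$ make up a linear subspace that omits some $\psi_j$. Given the other coefficients, at most one value of $\xi_j$ puts $\psi_Q$ in this subspace. So $x\in O(\psi_Q)$ almost surely. By Fubini, almost every choice of coefficients works. ∎

**Step 1: the signature determines the order of visits.** For polynomial forms, the shuffle identity expresses $F_m$ as a linear combination of signature entries, with coefficients depending only on the forms and $x_0$. This identity passes from smooth to rough drivers by continuity. Smooth forms are $C^\infty_{\rm loc}$ limits of polynomial forms. So, by (R2), the signature determines all iterated integrals of smooth forms.

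By Theorem 3 and Lemma 13, almost surely, for every finite sequence $Q_1,\dots,Q_m$ of open balls with rational centres and radii,
$$\int_{t_1<\dots<t_m}\psi_{Q_1}(dX_{t_1})\cdots\psi_{Q_m}(dX_{t_m})\ne0\iff X\text{ visits }Q_1,\dots,Q_m\text{ in order}.$$
Also, $X$ is a.s. constant on no interval. This follows from (4), since the $V_\alpha$ have no common zero. Let $x,x'$ be two solution paths with these properties and the same signature. They visit the same sequences of rational balls.

**Step 2: $x'$ is a reparametrisation of $x$.** Take finitely many rational times, and small rational balls around the values of $x'$ at those times. The path $x$ visits these balls in the same order. Let the times exhaust the rationals and the radii tend to zero. A diagonal subsequence gives a nondecreasing map $\sigma$ on the rationals with $x\circ\sigma=x'$. Extend it by $\sigma(t)=\sup_{q\le t}\sigma(q)$, over rational $q$. By continuity, $x\circ\sigma=x'$ on $[0,T]$. Symmetrically, $x'\circ\tau=x$ for some nondecreasing $\tau$.

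The map $\kappa=\sigma\circ\tau$ is nondecreasing, and $x\circ\kappa=x$. Suppose $\kappa(t)\ne t$. The iterates $\kappa^j(t)$ are monotone, so they converge to some $t_\infty$. For every $s$ between $t$ and $\kappa(t)$, monotonicity gives $\kappa^j(s)\to t_\infty$, and so $x_s=x_{t_\infty}$. Then $x$ is constant on an interval, a contradiction. Thus $\sigma\circ\tau=\mathrm{id}$, and likewise $\tau\circ\sigma=\mathrm{id}$. So $\sigma$ is an increasing homeomorphism.

**Step 3: recovering time.** We count oscillations using the subadditive ergodic theorem, as in [DLMP]. For a real path $y$ and an interval $\Delta$, let $N_\varepsilon(y;\Delta)$ be the largest number of non-overlapping intervals $[s,t]\subset\Delta$ with $|y_{s,t}|\ge\varepsilon$. This number is invariant under reparametrisation. For adjacent intervals,
$$0\le N_\varepsilon(y;\Delta\cup\Delta')-N_\varepsilon(y;\Delta)-N_\varepsilon(y;\Delta')\le1.$$

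For a scalar fractional Brownian motion $b$, the variable $N_1(b;[0,1])$ has positive mean. It is integrable, being bounded by the $\gamma$-Hölder norm of $b$ to the power $1/\gamma$. The increments of $b$ are ergodic, so Kingman's theorem gives $N_1(b;[0,t])/t\to c\in(0,\infty)$. By scaling,
$$\varepsilon^{1/H}N_\varepsilon(v\cdot B;\Delta)\to c\,|v|^{1/H}|\Delta|\quad\text{in probability}.$$
Choose a deterministic sequence $\varepsilon_j\to0$ along which this holds a.s. for all rational $v$ and all rational intervals. By monotonicity it then holds for all intervals. Rational multiples of the thresholds are covered by rescaling $v$.

Fix a coordinate $i$ and a rational $\delta\in(0,1)$. Partition $[0,t]$ into intervals $\Delta$, on each of which $(V^i_\alpha(X))_\alpha$ stays within $\delta^2$ of a rational vector $v$. On $\Delta$, the path $y=X^i-v\cdot B$ satisfies
$$|y_{s,s'}|\le\delta^2\sum_\alpha|B^\alpha_{s,s'}|+C|s'-s|^{2\gamma}.$$
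So an increment of $y$ of size $\delta\varepsilon$ requires either $|B^\alpha_{s,s'}|\ge\varepsilon/(2d\delta)$ for some $\alpha$, or $C|s'-s|^{2\gamma}\ge\delta\varepsilon/2$. Since $2\gamma>H$, it follows that
$$\limsup_j\varepsilon_j^{1/H}N_{\delta\varepsilon_j}(y;\Delta)\le cd\,(2d\delta)^{1/H}|\Delta|.$$
Moreover, on $\Delta$,
$$N_{(1+\delta)\varepsilon}(v\cdot B)-N_{\delta\varepsilon}(y)\le N_\varepsilon(X^i)\le N_{(1-\delta)\varepsilon}(v\cdot B)+N_{\delta\varepsilon}(y).$$
Sum over the partition and let $\delta\to0$. Almost surely, for every $t$,
$$\lim_j\varepsilon_j^{1/H}\sum_iN_{\varepsilon_j}(X^i;[0,t])=\int_0^t\rho(X_s)\,ds,\qquad\rho=c\sum_i\big|(V^i_\alpha)_\alpha\big|^{1/H}>0.$$

If $x$ and $x'=x\circ\sigma$ both have this property, then
$$\int_0^t\rho(x_{\sigma(s)})\,ds=\int_0^{\sigma(t)}\rho(x_s)\,ds.$$
Since $\rho$ is continuous and positive, $\sigma$ is $C^1$ with $\sigma'=1$. Hence $x'=x$. ∎

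## 7. Proof of Theorem 5

### (a) The density lies in no $L^p$

By Theorem 3 with $m=1$, the event that $X$ visits $S$ equals $\{F\ne0\}$ almost surely. It has positive probability by Lemma 12. By continuity and (R1), there is $h\in\mathcal H_0$ with $F(h)\ne0$.

Since $x_0\notin\overline S$, for all $\omega$ near the zero path the smooth function $f(u)=F(\omega+uh)$ vanishes near $u=0$ and has $f(1)\ne0$. Let $u_0<1$ be the last point of $[0,1]$ at which $f$ is flat. The zeros of $f$ in $(u_0,1]$ are isolated, and $|f(u)|\le C_N(u-u_0)^N$ there for every $N$. Therefore
$$\int_0^1|f|^{-\varepsilon}\mathbf 1_{\{f\ne0\}}\,du=\infty\qquad\text{for every }\varepsilon>0.$$

Put $G=|F|^{-\varepsilon}\mathbf 1_{\{F\ne0\}}$, and let $\xi$ be the Gaussian variable associated with $h$. The Cameron–Martin formula and full support give
$$\mathbb EG=\mathbb E\int_0^1G(\omega+uh)\,e^{-u\xi-u^2\|h\|^2/2}\,du=\infty .$$
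A density in $L^p$ would make $\mathbb EG$ finite for $\varepsilon<1-1/p$, by Hölder's inequality. ∎

### (b) Dependence on $H$

Let $\mathbb D$ be the open unit disc, and let $(p_j)$ be dense in $\{|x|>1\}$. Planar Brownian motion does not hit points. So there are open discs $Q_j\subset\{|x|>1\}$ about the $p_j$ whose Brownian hitting probabilities up to time $T$ have sum less than $\mathbb P(|B_T|>1)$. Let $Q=\bigcup_jQ_j$. Let $f=e^{-1/(1-|x|^2)}$ on $\mathbb D$ and $f=0$ elsewhere, and put
$$\phi=df+\psi_Q .$$
Then $O=O(\psi_Q)$ is a dense open subset of $\{|x|>1\}$. Hence $U=\mathbb D$ and $U\cap Z=\{0\}$.

For $H=1/2$, the path avoids $Q$ and ends outside $\mathbb D$ with positive probability. On this event $F=-f(0)$ by (R3), so $F$ has an atom.

For $H<1/2$, the image of each time interval under planar fractional Brownian motion a.s. has nonempty interior ([Pi]; [Ka, Chapter 18]). On $\{B_T\in Z\}$ we have $|B_T|>1$ almost surely. The image of some rational interval then lies in $\{|x|>1\}$, and so it meets $O$. Thus $\mathbb P(\mathcal E)=0$, and $F$ has a density by Theorem 1(a). ∎

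### (c) A density despite a vanishing Malliavin derivative

This example is an analogue, for line integrals, of Kupka's counterexample to Sard's theorem in infinite dimensions [Ku]. On $\mathcal E$, the integral will be a series of winding numbers. Fix $1/2<\beta<H$ and $1<q<2\beta$, and let $\Pi=\{x^1\ge3\}$.

**Step 1: winding numbers.** Close the path $B$ by the segments from $B_T$ to $(3,0)$ and from $(3,0)$ to $0$. The resulting loop is $\beta$-Hölder, so its trace is null. Let $w$ be its winding number function. We need the following known facts (compare [Zü]):
$$w\in L^q(\mathbb R^2),\qquad\oint\psi=\int w\,d\psi\quad\text{for smooth one-forms }\psi.\tag{9}$$
To prove them, let $w_k$ be the winding function of the $k$-th dyadic polygonal approximation. Then $w_{k+1}-w_k$ is a sum of $2^k$ signed indicators of triangles of area $O(2^{-2\beta k})$. Its $L^q$ norm is $O(2^{k(1-2\beta/q)})$, which is summable. Also $w_k\to w$ off the trace. So $w_k\to w$ in $L^q$, and Green's formula passes to the limit by continuity of the Young integral.

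**Step 2: independent paths rarely have nearly equal winding functions.** Take $\chi\in C_c^\infty(\mathbb D)$ equal to $1$ near $0$. Put
$$\psi_i=\chi(x)\,(x^1)^i\,dx^2,\qquad\Phi_N=\Big(\int_0^T\psi_i(dB)\Big)_{1\le i\le N}.$$
For $\lambda\ne0$, the form $d(\sum_i\lambda_i\psi_i)$ is not flat at $0$. By Proposition 9, $\Phi_N$ has a density $f_N$. On $\{B_T\in\Pi\}$ the closing segments contribute nothing, so (9) gives $\Phi_N=(\int w\,d\psi_i)_{i\le N}$.

Choose constants with $\mathbb P(f_N(\Phi_N)>C_{l,N})\le2^{-l-N}$, and define
$$E_l=\{B_T\in\Pi,\ \|w\|_q\le l,\ f_N(\Phi_N)\le C_{l,N}\text{ for all }N\}.$$
These events cover $\{B_T\in\Pi\}$ up to a null set. On $E_l$, each $\Phi_N$ has a bounded density.

Let primes denote an independent copy, and put $\rho=|\{w\ne w'\}\cap\mathbb D|/\pi$. On $E_l\cap E_l'$, Hölder's inequality gives $|\Phi_N-\Phi_N'|\le C\rho^{1-1/q}$, with $C$ depending on $l$ and $N$. Hence
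$$\mathbb P(E_l\cap E'_l,\ \rho\le s)=O\big(s^{N(1-1/q)}\big)\qquad\text{for all }l,N.\tag{10}$$

**Step 3: a series of winding numbers with a density.** Let $p_j$ be uniform on $\mathbb D$ and $\xi_j$ uniform on $(0,1)$, independent of each other and of both paths. Let $\nu$ be the first $j$ with $w(p_j)\ne w'(p_j)$. Given the paths, $\nu$ is geometric with parameter $\rho$. Thus
$$\varepsilon_{l,j}:=\mathbb P(E_l\cap E_l',\ \nu\ge j)\le\mathbb P(E_l\cap E'_l,\ \rho\le j^{-1/2})+(1-j^{-1/2})^{j-1}.$$
By (10), this sequence is *rapidly decreasing* in $j$, meaning $O(j^{-k})$ for every $k$.

Choose $c_l>0$ with $c_l\sqrt{\varepsilon_{l,j}}\le2^{-l}j^{-l}$ for all $j$, and set
$$b_j=2^{-j}+\sum_lc_l\sqrt{\varepsilon_{l,j}}.$$
Then $(b_j)$ is rapidly decreasing, and $\sum_j\varepsilon_{l,j}/b_j\le c_l^{-1}\sum_j\sqrt{\varepsilon_{l,j}}<\infty$ for every $l$. Define
$$\Sigma=\sum_jb_j\xi_j\,w(p_j).$$
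The series converges absolutely a.s., because $w\in L^1(\mathbb D)$. Define $\Sigma'$ from $w'$, with the same $p_j$ and $\xi_j$.

We now use the averaging argument behind the projection theorems in [Ma, Chapter 9]. Since $|w(p_\nu)-w'(p_\nu)|\ge1$, integrating over $\xi_j$ on $\{\nu=j\}$ gives
$$\mathbb P(E_l\cap E_l',\ |\Sigma-\Sigma'|\le s)\le2s\sum_j\varepsilon_{l,j}/b_j .$$
Let $\mu_l$ be the law of $\Sigma$ restricted to $E_l$, given $(p_j,\xi_j)_j$. By Fatou's lemma, for almost every $(p_j,\xi_j)_j$,
$$\int\liminf_{s\downarrow0}\frac{\mu_l([y-s,y+s])}{2s}\,\mu_l(dy)<\infty .$$
A finite measure $\mu$ whose lower derivative is finite $\mu$-a.e. is absolutely continuous [Ma, Theorem 2.12]. So, for almost every $(p_j,\xi_j)_j$,
$$\Sigma\text{ is a.c. on }\{B_T\in\Pi\}.\tag{11}$$

The $r$-neighbourhood of $B[0,T]$ has area $O(r^{2-1/\beta})$. Fix $A$ with $A(2-1/\beta)>1$. The Borel–Cantelli lemma, applied given $B$, shows that almost surely
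$$\inf_jj^A\operatorname{dist}(p_j,B[0,T])>0.\tag{12}$$

Fix a realisation $(p_j,\xi_j)_j$ for which (11) holds, (12) holds a.s. in $B$, and no $p_j$ lies on the horizontal axis. Choose $\delta\in(0,1)$ so that, with positive probability, $B_T\in\Pi$ and the infimum in (12) exceeds $\delta$. Put $r_j=\delta j^{-A}$.

**Step 4: the one-form.** Let $\vartheta_j=\frac1{2\pi}d\arg(x-p_j)$. Let $\tilde\vartheta_j$ be its convolution with a standard radial mollifier of radius $r_j$, positive on the open disc of that radius. The coefficients of $\vartheta_j$ are harmonic away from $p_j$, and $d\vartheta_j$ is the unit mass at $p_j$. Consequently:

- $\tilde\vartheta_j=\vartheta_j$ outside the open disc $Q_j$ with centre $p_j$ and radius $r_j$;
- $d\tilde\vartheta_j$ is positive on $Q_j$ and flat elsewhere;
- $\|\tilde\vartheta_j\|_{C^k}=O(r_j^{-k-1})$.

Take a smooth $\kappa$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Using the principal argument, put
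$$\zeta_j=\tfrac1{2\pi}\,d\big(\kappa(x^1)\operatorname{Arg}(x-p_j)\big).$$
Let $f=e^{-1/(3-x^1)}$ off $\Pi$ and $f=0$ on $\Pi$. Define
$$\phi=\sum_jb_j\xi_j(\tilde\vartheta_j-\zeta_j)+c\,df .$$
The series converges in every $C^k$, because $(b_j)$ is rapidly decreasing. The form $\phi$ vanishes on $\Pi$, and $O=\bigcup_jQ_j$.

Since $df\ne0$ off $\Pi$, the sets $Z\setminus\Pi$ for different values of $c$ are disjoint. We can therefore choose $c$ so that $Z\setminus\Pi$ is null. Then, almost surely,
$$\mathcal E=\Big\{B\text{ avoids }\bigcup_jQ_j,\ B_T\in\Pi\Big\}.$$
This event has positive probability by the choice of $\delta$. By Theorem 1(a), $\mathbb P(DF=0)>0$.

On this event, consider the form $\vartheta_j-\zeta_j$. Its integral around the closed loop is $w(p_j)$. It vanishes on the first closing segment, and its integral along the second is a constant of absolute value at most $1$. Hence $F=\Sigma+\text{const}$ a.s. on $\mathcal E$. By (11), $F$ is a.c. on $\mathcal E$. By Theorem 1(a), it is a.c. on $\mathcal E^c$. Therefore $F$ has a density. ∎
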